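# Multiple positive solutions of the Brezis–Nirenberg problem on domains of the three-sphere without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a domain of $\mathbb S^3$. We study the positive solutions of
$$-\Delta U=\lambda U+U^5\ \text{ in }\Omega,\qquad U=0\ \text{ on }\partial\Omega,$$
as $\lambda\to-\infty$. Brezis and Peletier proved that their number tends to infinity when $\Omega$ is a cap larger than a hemisphere, and left open the case of other domains. We show that every domain containing a great circle carries at least $c|\lambda|^{1/2}$ positive solutions, for all sufficiently negative $\lambda$. No symmetry, topology or boundary regularity is assumed, and no resonant values of $\lambda$ are excluded. The solutions are modelled on the periodic solutions in $\mathbb R^3$ that bifurcate from the planar ground state. The main step is to prove, by global continuation, that their period is not constant.

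## 1. Introduction

This paper concerns the critical problem
$$
\tag{$\mathcal P_\lambda$}
\begin{cases}-\Delta U=\lambda U+U^5&\text{in }\Omega,\\ U>0&\text{in }\Omega,\\ U=0&\text{on }\partial\Omega,\end{cases}
$$
where $\Omega$ is a connected open subset of the unit sphere $\mathbb S^3$ and $\Delta$ is the Laplace–Beltrami operator. Solutions are taken in $H^1_0(\Omega)$. They are smooth in $\Omega$, and up to the boundary if $\partial\Omega$ is smooth.

In the unit ball of $\mathbb R^3$, the corresponding problem is solvable exactly when $\pi^2/4<\lambda<\pi^2$, as proved by Brezis and Nirenberg [5]. Bandle and Benguria [3] found the analogous range for a spherical cap when $\lambda>-3/4$. For $\lambda\le-3/4$ there is no solution if the cap lies in a hemisphere.

Larger caps behave differently. Brezis and Peletier [6, 7] proved that, given $k$, a cap of radius greater than $\pi/2$ carries at least $2k$ radial solutions once $\lambda$ is sufficiently negative. Related solutions were constructed by Bandle and Wei [4] and, in caps close to the whole sphere, by Chen and Wei [10].

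Brezis and Peletier left open what happens in other domains. Rey [18] answered a particular case of their problem, for torus-invariant tubes about a great circle. There, as for caps, the symmetry reduces the equation to an ODE. Radial solutions in annuli are studied in [19]. We are not aware of a result of Brezis–Peletier type for domains without symmetry. Our main result is the following.

**Theorem 1.1.** *There are absolute constants $c>0$ and $\Lambda>1$ with the following property. Let $\lambda\le-\Lambda$, and assume that $\Omega$ contains all points at distance less than $6|\lambda|^{-1/2}\log|\lambda|$ from some great circle. Then $(\mathcal P_\lambda)$ has at least $c|\lambda|^{1/2}$ solutions, with pairwise different $L^6$ norms.*

**Corollary 1.2.** *If $\Omega$ contains a great circle, in particular if it contains a closed hemisphere, then the number of solutions of $(\mathcal P_\lambda)$ tends to infinity as $\lambda\to-\infty$.*

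A cap contains a great circle exactly when its radius exceeds $\pi/2$, so the hypothesis is sharp for caps. The open hemisphere shows that a great circle in $\overline\Omega$ is not enough. The corollary also covers tubes of every radius and all domains containing them. Such domains may be contractible, in contrast with those in the theorem of Bahri and Coron [2].

Our solutions concentrate along great circles. The usual model for concentration on a curve is the ground state of the transversal problem, extended constantly along the curve. Its linearization is resonant, and the constructions based on it exclude certain values of the parameter; see del Pino, Kowalczyk and Wei [13] and Malchiodi [16]. We use instead the periodic solutions that bifurcate from this profile, introduced by Dancer [12] and used as building blocks by Malchiodi [17]. They are free of the resonance as soon as their period varies with their amplitude.

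To show that the period varies, we assume that it has a constant value $T$ and follow the branch globally. Nodal properties force the branch to blow up. A comparison of energies then gives $T\ge\pi/3$, while Pohozaev's identity gives $T=2\log\frac{1+\sqrt5}{2}<1$.

Section 2 contains the blow-up analysis. Section 3 treats the bifurcating branch and its linearization. In Section 4 we obtain solutions on the whole sphere that are nondegenerate up to isometries. Theorem 1.1 is proved in Section 5, and Section 6 collects remarks and open questions. The letters $c,C$ denote positive constants that may change from line to line.

## 2. A priori estimates

We first recall some facts on the equation $-\Delta w+w=w^5$ in $\mathbb R^2$; see Kwong [14] and Weinstein [20, 21].

It has a unique positive radial solution $w\in H^1(\mathbb R^2)$, which is decreasing and decays exponentially. The operator $L_w=-\Delta+1-5w^4$ has essential spectrum $[1,\infty)$, and its kernel is spanned by $\partial_1w$ and $\partial_2w$. It has exactly one negative eigenvalue $-\omega_0^2$. This eigenvalue is simple and has a positive radial eigenfunction $Z$, which we normalize in $L^2$. Finally, $w$ minimizes the quotient $\|\nabla v\|_2^4\|v\|_2^2/\|v\|_6^6$.

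**Lemma 2.1.** *We have $\int_{\mathbb R^2}w^6\le\frac{9\sqrt3}{4}\pi$.*

*Proof.* The Nehari and Pohozaev identities give $\int w^2=\frac13\int w^6$ and $\int|\nabla w|^2=\frac23\int w^6$. The minimum of the quotient is therefore $\frac4{27}(\int w^6)^2$. For $v=e^{-|y|}$ we have $\|\nabla v\|_2^2=\|v\|_2^2=\pi/2$ and $\|v\|_6^6=\pi/18$, so the quotient equals $9\pi^2/4$. ∎

We next consider
$$-\Delta u+u=u^5 \tag{2.1}$$
on $M_T=\mathbb R^2\times(\mathbb R/T\mathbb Z)$, whose points are written $x=(y,s)$. Solutions with a single peak can blow up for only one value of $T$. The proof follows the method of Schoen, as developed by Li and Zhu [15].

**Proposition 2.2.** *Let $u_n\in H^2(M_T)$ be positive solutions of (2.1), radial and nonincreasing in $y$, whose only local maximum point is the origin. If $u_n(0)\to\infty$, then*
$$\liminf_{n\to\infty}\int_{M_T}u_n^6\ge\frac{3\sqrt3}{4}\pi^2\qquad\text{and}\qquad T=2\log\frac{1+\sqrt5}{2}.$$

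*Proof.* We also regard $u_n$ as a periodic function on $\mathbb R^3$, and we pass to subsequences freely. By Caffarelli, Gidas and Spruck [9], the positive solutions of $-\Delta v=v^5$ in $\mathbb R^3$ are the translates and rescalings of $B(x)=(1+|x|^2/3)^{-1/2}$. Hence, with $\mu_n=u_n(0)^{-2}$,
$$\mu_n^{1/2}u_n(\mu_n\,\cdot)\to B\quad\text{in }C^2_{\rm loc}(\mathbb R^3). \tag{2.2}$$
Since $\int B^6=3\sqrt3\pi^2/4$, the first assertion follows.

*Step 1: a pointwise bound.* Let $\delta(x)=\min\{1,\operatorname{dist}_{M_T}(x,0)\}$. We claim that $\delta^{1/2}u_n\le C$.

Otherwise, at maximum points $x_n$ of $\delta^{1/2}u_n$ we have $\delta(x_n)u_n(x_n)^2\to\infty$. Moreover $u_n\le\sqrt2\,u_n(x_n)$ within distance $\delta(x_n)/2$ of $x_n$. After rescaling about $x_n$ at the scale $u_n(x_n)^{-2}$, the solutions converge to a translate and rescaling of $B$, which has a strict maximum. Thus $u_n$ has a local maximum at distance $o(\delta(x_n))$ from $x_n$. This point is not the origin, a contradiction.

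Set $R_0=\min\{1,T\}/4$. By the claim, Harnack's inequality holds with constants independent of $n$ on each compact subset of $M_T\setminus\{0\}$. It also holds uniformly on the annuli $R/2\le|x|\le R$ with $R\le R_0$.

*Step 2: Pohozaev's identity.* Let $\bar u_n(r)$ be the mean of $u_n$ over the sphere $|x|=r$ of $\mathbb R^3$. The function $g=r\bar u_n$ satisfies $g''\le g$. Hence $e^{-r}(g'+g)$ is nonincreasing, and it tends to $0$ at infinity. It follows that $e^rg$ is nondecreasing. Together with Harnack's inequality, this gives
$$\int_{|x|<R}u_n^2\le CR^3\bar u_n(R)^2\qquad(R\le R_0).$$
Define
$$\mathcal B(u,R)=\int_{|x|=R}\Big(R(\partial_ru)^2-\frac R2|\nabla u|^2+\frac12u\,\partial_ru\Big).$$
Multiplying (2.1) by $x\cdot\nabla u_n+u_n/2$, we get
$$\mathcal B(u_n,R)=R\int_{|x|=R}\Big(\frac{u_n^2}2-\frac{u_n^6}6\Big)-\int_{|x|<R}u_n^2.$$
With $f_n(r)=r\bar u_n(r)^2$, we conclude that
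$$|\mathcal B(u_n,R)|\le Cf_n(R)\big(R^2+f_n(R)^2\big)\qquad(R\le R_0). \tag{2.3}$$
We also note that if $h=a/|x|+b+k(x)$, with $k=O(|x|)$ and $\nabla k=O(1)$, then
$$\mathcal B(h,R)=-2\pi ab+O(R), \tag{2.4}$$
with no error term when $k=0$.

*Step 3: $\bar u_n(R_0)\to0$.* Suppose that $\bar u_n(R_0)\ge c$. By Harnack's inequality, $f_n$ is then bounded below on each interval $[r,R_0]$ with $r>0$.

Let $R_n$ minimize $f_n$ on $[2\mu_n,R_0]$. By (2.2), $f_n(K\mu_n)\to K/(1+K^2/3)$ for each $K\ge 2$. Hence $f_n(R_n)\to0$. It follows that $R_n\to0$ and that $R_n$ is an interior point, so $f_n'(R_n)=0$.

The functions $v_n(x)=u_n(R_nx)/\bar u_n(R_n)$ solve
$$-\Delta v_n+R_n^2v_n=f_n(R_n)^2v_n^5.$$
By Harnack's inequality they converge in $C^1_{\rm loc}(\mathbb R^3\setminus\{0\})$ to a positive harmonic function, necessarily of the form $a/|x|+b$. The normalization gives $a+b=1$, and $f_n'(R_n)=0$ gives $a=b$. Therefore
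$$\mathcal B(u_n,R_n)/f_n(R_n)=\mathcal B(v_n,1)\to-\pi/2,$$
which contradicts (2.3).

*Step 4: the period.* The functions $u_n/\bar u_n(R_0)$ converge in $C^1_{\rm loc}(M_T\setminus\{0\})$ to a positive solution $h$ of $-\Delta h+h=0$. By monotonicity, $h$ is bounded for $|y|\ge1$. By Bôcher's theorem, $-\Delta h+h=4\pi a\delta_0$ with $a\ge0$. Since bounded entire solutions of the homogeneous equation vanish, $a>0$ and
$$h(x)=a\sum_{j\in\mathbb Z}\frac{e^{-|x-jTe_3|}}{|x-jTe_3|}=a\Big(\frac1{|x|}+A+O(|x|)\Big),\qquad A=-1-\frac2T\log(1-e^{-T}).$$
Dividing (2.3) by $\bar u_n(R_0)^2$ and passing to the limit gives $\mathcal B(h,R)=O(R)$. By (2.4), $A=0$. This means $1-e^{-T}=e^{-T/2}$, that is, $e^{T/2}=(1+\sqrt5)/2$. ∎

## 3. Bifurcation analysis

A solution of (2.1) with period $2\pi/\omega$ in $s$ has the form $v(y,\omega s)$, where $v(y,t)$ is defined on $M=M_{2\pi}$ and
$$F(\omega,v):=-\Delta_yv-\omega^2\partial_t^2v+v-v^5=0.$$
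Let $X\subset H^2(M)$ and $Y\subset L^2(M)$ consist of the real functions that are radial in $y$ and even in $t$. The map $F:(0,\infty)\times X\to Y$ is real analytic, and $\partial_vF$ is everywhere Fredholm of index zero.

Radial symmetry and the local Sobolev inequality give $|v(y,t)|\le C(1+|y|)^{-1/2}\|v\|_X$. Thus $X$ embeds compactly in $L^\infty(M)$, and $v\mapsto v^5$ is compact from $X$ to $Y$.

We have $F(\omega,w)=0$ for every $\omega$. The kernel of $\partial_vF(\omega_0,w)$ is spanned by $Z\cos t$, and
$$\partial_\omega\partial_vF(\omega_0,w)[Z\cos t]=2\omega_0Z\cos t$$
is not in its range. By the Crandall–Rabinowitz theorem [11], the zeros of $F$ near $(\omega_0,w)$ consist of the trivial line and an analytic curve
$$\big(\omega(\sigma),v_\sigma\big),\qquad v_\sigma=w+\sigma Z\cos t+O(\sigma^2).$$
We normalize the parameter by $\sigma=\ell(v_\sigma)$, where $\ell(v)=\frac1\pi\int_MvZ\cos t$. These are Dancer's solutions [12].

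### 3.1. The period along the branch

We use analytic global bifurcation in the following form [8, Theorem 9.1.1].

**Proposition 3.1 (Dancer, Buffoni–Toland).** *Let $\Phi:\mathbb R\times X\to Y$ be real analytic, with $\Phi(\tau,0)=0$ for all $\tau$. Assume that $\partial_z\Phi(\tau,z)$ is Fredholm of index zero at every zero of $\Phi$, and that closed bounded sets of zeros are compact. Assume that the Crandall–Rabinowitz conditions hold at $(0,0)$, and that $\tau$ is not constant on the local bifurcating curve. Then the positive half of that curve extends to a continuous curve of zeros $\mathfrak c(r)$, $r\ge0$, with $\mathfrak c(0)=(0,0)$, such that:*

1. *near each $r>0$, $\mathfrak c$ is analytic after a continuous injective change of parameter;*
2. *the set of $r\ge0$ at which $\partial_z\Phi(\mathfrak c(r))$ is not injective has no accumulation point;*
3. *either $\|\mathfrak c(r)\|\to\infty$ as $r\to\infty$, or $\mathfrak c$ is periodic;*
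4. *if $\mathfrak c(r)=\mathfrak c(r')$ with $r\ne r'$, and $\partial_z\Phi$ is injective at this point, then $\mathfrak c$ is periodic and $r-r'$ is a multiple of its least period.*

Nodal properties will be propagated by the next observation.

**Lemma 3.2.** *Consider a family of Schrödinger operators, indexed by an interval, on a connected domain with Dirichlet conditions. Assume that their essential spectra lie in $[1,\infty)$, that their first two min–max values $e_1\le e_2$ vary continuously, and that $0$ is always an eigenvalue. If $e_1=0$ for one operator, then $e_1=0$ for all of them, and their null functions have a strict sign.*

*Proof.* For each operator, either $e_1=0$ or $e_2\le0$. Both conditions are closed. They are mutually exclusive because the lowest eigenvalue is simple. ∎

**Theorem 3.3.** *The function $\omega(\sigma)$ is not constant.*

*Proof.* Suppose that $\omega(\sigma)\equiv\omega_0$. Set
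$$\Phi(\tau,z)=F\big(\omega_0e^{\tau-\ell(z)},w+z\big).$$
Its derivative in $z$ differs from $\partial_vF$ by an operator of rank at most one, which vanishes at $z=0$. On the local curve we have $\tau=\sigma$. Thus Proposition 3.1 applies and gives a curve $\mathfrak c(r)=(\tau(r),z(r))$. Write $v(r)=w+z(r)$.

The function $\tau-\ell(z)$ vanishes for small $r$, and hence for all $r$ by property 1. So every $v(r)$ gives a solution $u(r)$ of (2.1) on the same manifold $M_T$, with $T=2\pi/\omega_0$. The energy is constant along a differentiable curve of critical points, and at a critical point it equals $\frac13\int u^6$. Using property 1 again, we obtain
$$\int_{M_T}u(r)^6=T\int_{\mathbb R^2}w^6\qquad(r\ge0). \tag{3.1}$$
In particular, $v(r)\neq0$.

Let $r^*\in(0,\infty]$ be the first positive parameter at which $v(r)$ is independent of $t$. We apply Lemma 3.2 three times, with $H=-\Delta_y-\omega_0^2\partial_t^2+1$.

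- On $M$, the operator $H-v^4$ annihilates $v$. Hence $v(r)>0$ for all $r$.
- On $\{y_1>0\}$, the operator $H-5v^4$ annihilates $\partial_{y_1}v$. Hence $v(r)$ is strictly decreasing in $|y|$ for all $r$.
- On $\{0<t<\pi\}$, the operator $H-5v^4$ annihilates $Z\sin t$ when $r=0$, and $\partial_tv\not\equiv0$ when $0<r<r^*$. Hence $\partial_tv(r)<0$ there for $0<r<r^*$. The sign is fixed by continuity, since $\ell(v(r))>0$ for small $r$.

Suppose that $r^*<\infty$. The uniqueness of $w$ gives $\mathfrak c(r^*)=(0,0)$. For $r$ slightly below $r^*$, the point $\mathfrak c(r)$ therefore lies on the local curve. It lies on its positive half, because monotonicity in $t$ implies $\ell(v(r))>0$. Thus $\mathfrak c(r)=\mathfrak c(r')$, where $r'>0$ and $r'\to0$ as $r\uparrow r^*$. By properties 2 and 4, the numbers $r-r'$ are multiples of a fixed period. This is impossible, since they tend to $r^*$ from strictly below.

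Hence $r^*=\infty$ and $\mathfrak c$ is not periodic. As $\tau=\ell(z)$, property 3 gives $\|u(r)\|_{H^2}\to\infty$. By (2.1) and (3.1),
$$\|u(r)\|_{H^2}\le C\|u(r)^5\|_2\le C\|u(r)\|_\infty^2,$$
so $\|u(r)\|_\infty\to\infty$. The monotonicity properties show that the origin is the only local maximum point of $u(r)$, and Proposition 2.2 applies. Its first assertion, with (3.1) and Lemma 2.1, gives
$$T\ge\frac{3\sqrt3\,\pi^2/4}{9\sqrt3\,\pi/4}=\frac\pi3>1.$$
Its second assertion gives $T=\log\frac{3+\sqrt5}2<1$. This is a contradiction. ∎

### 3.2. Nondegeneracy

We need to control the linearization on any number of periods. For this purpose, consider the Bloch operators
$$L(\theta)=-\Delta_y-\omega(\sigma)^2(\partial_t+i\theta)^2+1-5v_\sigma^4,\qquad|\theta|\le\tfrac12,$$
on $L^2(M;\mathbb C)$. Write $y=\rho e^{i\varphi}$, and let $L_n(\theta)$ be the restriction of $L(\theta)$ to the functions $f(\rho,t)e^{in\varphi}$. The reflection $t\mapsto-t$ conjugates $L_n(\theta)$ to $L_n(-\theta)$.

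**Proposition 3.4.** *For every sufficiently small $\sigma>0$, the function $v_\sigma$ is positive and the following hold.*

1. *$L(\theta)$ is invertible for $0<|\theta|\le1/2$.*
2. *The kernel of $L(0)$ is spanned by $\partial_tv_\sigma$, $\partial_{y_1}v_\sigma$ and $\partial_{y_2}v_\sigma$. In particular, $\partial_vF(\omega(\sigma),v_\sigma):X\to Y$ is invertible.*
3. *For $|n|\le1$, the simple eigenvalue $0$ of $L_n(0)$ continues to an even analytic eigenvalue $\beta_n(\theta)$ with $\beta_n''(0)\ne0$.*

*Proof.* Positivity follows from Lemma 3.2.

At $\sigma=0$, the operator $L(\theta)$ is the direct sum of the operators $L_w+\omega_0^2(k+\theta)^2$, $k\in\mathbb Z$. It fails to be invertible only at $\theta=0$, where its kernel is spanned by $Ze^{\pm it}$ and $w'(\rho)e^{\pm i\varphi}$. By continuity, for small $\sigma$ it is enough to study $|n|\le1$ and $\theta$ in a fixed small neighbourhood of $0$.

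Let $D_n(\theta,\sigma)$ be the determinant of $L_n(\theta)$ on the spectral subspace of its eigenvalues near $0$. This subspace has dimension two for $n=0$ and dimension one for $n=\pm1$. The function $D_n$ is analytic, and it is even in $\theta$. Translation invariance gives $D_n(0,\sigma)=0$. Hence $D_n=\theta^2\widetilde D_n$ with $\widetilde D_n$ analytic. Since
$$D_{\pm1}(\theta,0)=\omega_0^2\theta^2,\qquad D_0(\theta,0)=\omega_0^4\theta^2(\theta^2-4),$$
the functions $\widetilde D_n$ do not vanish near $(0,0)$. This proves assertion 1, and assertion 3 for $n=\pm1$.

For $n=0$ and $\theta=0$, the spectral subspace is spanned by the odd function $\partial_tv_\sigma$ and an even eigenfunction $\psi_\sigma=Z\cos t+o(1)$. Let $\gamma(\sigma)$ be the eigenvalue of $\psi_\sigma$. Differentiating the equation in $\sigma$ gives
$$L(0)\partial_\sigma v_\sigma=2\omega\omega'\,\partial_t^2v_\sigma.$$
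Taking the scalar product with $\psi_\sigma$, we find
$$\gamma(\sigma)=-2\omega_0\,\sigma\,\omega'(\sigma)\,(1+o(1)).$$
By Theorem 3.3 and analyticity, this is nonzero for small $\sigma>0$. Assertion 2 follows. Finally, $D_0$ is the product of $\beta_0(\theta)$ and the eigenvalue that continues $\gamma(\sigma)$, so $\beta_0''(0)\ne0$. ∎

We fix one such $\sigma$ and write $(\omega_*,v_*)=(\omega(\sigma),v_\sigma)$.

## 4. Solutions on the whole sphere

Let $\varepsilon=|\lambda|^{-1/2}$, and let $S_\varepsilon$ be the sphere of radius $1/\varepsilon$. The substitution $U(x)=\varepsilon^{-1/2}u(x/\varepsilon)$ preserves the $L^6$ norm and turns the equation in $(\mathcal P_\lambda)$ into (2.1) on $\Omega_\varepsilon=\varepsilon^{-1}\Omega\subset S_\varepsilon$.

On $\mathcal H=H^1(S_\varepsilon)$, with $\|u\|^2=\int|\nabla u|^2+u^2$, we consider
$$\mathcal E(u)=\frac12\|u\|^2-\frac16\int u_+^6.$$
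Its gradient is $u-G(u_+^5)$, where $G=(-\Delta+1)^{-1}$. At a positive function $z$, its Hessian is $1-K_z$, where $K_z\phi=5G(z^4\phi)$. The Sobolev and elliptic constants of $S_\varepsilon$ are bounded for $\varepsilon\le1$. From now on, all constants are absolute, and $O(\varepsilon^\infty)$ means $O(\varepsilon^k)$ for every $k$.

We use the coordinates
$$(z_1,z_2)=\varepsilon^{-1}\big(\cos(\varepsilon\rho)e^{i\varepsilon s},\ \sin(\varepsilon\rho)e^{i\varphi}\big)\in\mathbb C^2.$$
Thus $\rho$ is the distance to a great circle, and the metric is
$$d\rho^2+\cos^2(\varepsilon\rho)\,ds^2+\varepsilon^{-2}\sin^2(\varepsilon\rho)\,d\varphi^2.$$

The complexified Killing fields are spanned by $\partial_\varphi$, $\partial_s$ and four fields $\mathcal X_{jn}$ with $j,n\in\{\pm1\}$. The latter are $\varepsilon(z_1\nabla z_2-z_2\nabla z_1)$ and the fields obtained by conjugating $z_1$, $z_2$ or both. All six are uniformly bounded in $C^1$. If $u$ is independent of $\varphi$, then
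$$\mathcal X_{jn}u=e^{i(j\varepsilon s+n\varphi)}\big(\partial_\rho u-ij\tan(\varepsilon\rho)\,\partial_su\big). \tag{4.1}$$

**Proposition 4.1.** *There are $0<\omega_1<\omega_2$ such that, for all small $\varepsilon$ and all integers $m$ with $m\varepsilon\in[\omega_1,\omega_2]$, equation (2.1) has a solution $0<u_m\le C$ on $S_\varepsilon$ with the following properties.*

1. *For $R\ge1$, we have $\|u_m\|^2_{H^1(\{\rho>R\})}\le C\varepsilon^{-1}Re^{-R}+O(\varepsilon^\infty)$.*
2. *Every $\xi\in N:=\ker(1-K_{u_m})$ has the form $\mathcal Xu_m$ for a Killing field $\mathcal X$ with $\|\mathcal X\|_{C^1}\le C\|\xi\|$.*
3. *For $\phi\in N^\perp$, we have $\|\phi\|\le C\varepsilon^{-2}\|(1-K_{u_m})\phi\|$.*
4. *If $m$ and $m+1$ are both admissible, then $\mathcal E(u_{m+1})-\mathcal E(u_m)\ge c$.*

*Proof. Step 1: a model problem.* Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $\mathbb R^2\times\mathbb R$, let
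$$g_\varepsilon=\chi(\sqrt\varepsilon\rho)\,g_{\rm round}+\big(1-\chi(\sqrt\varepsilon\rho)\big)\,g_{\rm flat}.$$
This metric is round for $\rho\le\varepsilon^{-1/2}$. It is invariant under translations and reflections in $s$ and under rotations in $y$. Its Cartesian coefficients differ from the flat ones by $O(\varepsilon)$ in $C^1$. Its Laplacian is therefore $\mathcal A_\varepsilon+a_\varepsilon(\rho)\partial_s^2$, where $\mathcal A_\varepsilon\to\Delta_y$ in norm from $H^2$ to $L^2$, and $a_\varepsilon\to1$ uniformly.

By Proposition 3.4 and the implicit function theorem, for small $\varepsilon\ge0$ and $\omega$ in a small interval $[\omega_1,\omega_2]$ about $\omega_*$, the equation
$$-\mathcal A_\varepsilon v-\omega^2a_\varepsilon\partial_t^2v+v=v^5$$
has a solution $v=v_{\varepsilon,\omega}\in X$ close to $v_*$. It is continuous in $(\varepsilon,\omega)$ and $C^1$ in $\omega$, and it is positive by Lemma 3.2. These solutions tend to zero uniformly as $\rho\to\infty$. Comparison with $e^{-\rho/2}$ and elliptic estimates show that $v$ and its first two derivatives are $O(e^{-\rho/2})$.

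*Step 2: the spectrum of the model.* The Bloch operators of $v_{\varepsilon,\omega}$ are self-adjoint for real $\theta$, with respect to the volume of $g_\varepsilon$. As $(\varepsilon,\omega)\to(0,\omega_*)$, they converge to those of $v_*$ in norm from $H^2$ to $L^2$, locally uniformly for complex $\theta$. Their simple eigenvalues therefore converge together with their derivatives in $\theta$.

After shrinking the ranges of $\varepsilon$ and $\omega$, Proposition 3.4 yields $c,\theta_1>0$ with the following property. For $|\theta|\le1/2$, any spectrum in $[-c,c]$ consists of simple eigenvalues $\beta_n(\theta)$ with $|n|\le1$ and $|\theta|\le\theta_1$. These functions are even and satisfy $|\beta_n''|\ge c$. Consequently,
$$|\beta_n(\theta)-\beta_n(\theta')|\ge\tfrac c2\,|\theta^2-\theta'^2|\qquad(|\theta|,|\theta'|\le\theta_1). \tag{4.2}$$

Now take $\omega=m\varepsilon$. Then $v(y,\omega s)$, still denoted by $v$, solves (2.1) on $(M_{2\pi/\varepsilon},g_\varepsilon)$. Its linearized operator $\mathcal L$ is the direct sum of the Bloch operators with $\theta=j/m\in(-\frac12,\frac12]$, $j\in\mathbb Z$.

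Translation in $s$ gives $\beta_0(0)=0$. Put $\hat\chi=\chi(2\sqrt\varepsilon\rho)$. Since the metric is round on the support of $\hat\chi$, we have $\mathcal L(\hat\chi\,\mathcal X_{jn}v)=O(\varepsilon^\infty)$ in $L^2$. By (4.1), the function $\hat\chi\,\mathcal X_{jn}v$ belongs to the sector $(n,\theta=j/m)$ and has norm at least $c$. Hence
$$\beta_{n}(j/m)=O(\varepsilon^\infty)\qquad\text{for }j,n\in\{\pm1\}.$$
By (4.2), all the remaining spectrum is at distance at least $cm^{-2}$ from $0$. Thus there is $c_1>0$ such that
$$\text{the spectral subspace of $\mathcal L$ for $[-3c_1\varepsilon^2,3c_1\varepsilon^2]$ has dimension }5. \tag{4.3}$$

*Step 3: passage to the sphere.* Regard $V=\hat\chi v$ as a function on $S_\varepsilon$. It solves (2.1) up to an error $O(\varepsilon^\infty)$ in $L^2$.

Let $\|W-V\|_\infty=O(\varepsilon^\infty)$ and $L_W=-\Delta+1-5W^4$. Suppose that $L_W\phi=\beta\phi$ on $S_\varepsilon$, with $|\beta|\le1/4$ and $\|\phi\|_2=1$. Testing with $e^\rho\phi$ gives
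$$\int|\nabla(e^{\rho/2}\phi)|^2+\Big(\frac34-\beta-5W^4\Big)e^\rho\phi^2=0.$$
Since $5W^4\le1/4$ outside a fixed bounded range of $\rho$, we get $\int e^\rho(|\nabla\phi|^2+\phi^2)\le C$. Therefore
$$\|\phi-\hat\chi\phi\|_2+\|(\mathcal L-\beta)(\hat\chi\phi)\|_2=O(\varepsilon^\infty). \tag{4.4}$$

Call a function *symmetric* if it is independent of $\varphi$, even in $s$, and $2\pi/\omega$-periodic in $s$. These conditions are preserved by $L_V$. On symmetric functions, $\mathcal L$ has a uniformly bounded inverse, by Step 1. By (4.4) with $W=V$, so does $L_V$.

The contraction principle in the symmetric part of $H^2(S_\varepsilon)\subset L^\infty(S_\varepsilon)$ now gives a solution $u_m$ of $-\Delta u+u=u_+^5$ with
$$\|u_m-V\|_{H^2}=O(\varepsilon^\infty).$$
It is uniformly bounded, positive by the maximum principle, and satisfies property 1.

*Step 4: nondegeneracy.* The operator $L_{u_m}$ has at most five eigenvalues in $[-c_1\varepsilon^2,c_1\varepsilon^2]$, counted with multiplicity. Otherwise (4.4) would give a six-dimensional space on which $\|\mathcal L\psi\|_2\le2c_1\varepsilon^2\|\psi\|_2$, contrary to (4.3).

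On the other hand, $\partial_su_m$ and the four functions $\mathcal X_{jn}u_m$ lie in its kernel. They belong to different sectors, so they are orthogonal in $L^2$, and their norms are at least $c$. They therefore span the complexified kernel. Taking real parts, we obtain property 2.

Every nonzero eigenvalue $\beta$ of $L_{u_m}$ now satisfies $|\beta|\ge c\varepsilon^2(\beta+C_0)$, where $C_0$ is chosen so that the quadratic form of $L_{u_m}+C_0$ is uniformly equivalent to $\|\cdot\|^2$. Expanding in eigenfunctions gives
$$\operatorname{dist}_{\mathcal H}(\phi,N)\le C\varepsilon^{-2}\|L_{u_m}\phi\|_{H^{-1}},$$
which is property 3.

*Step 5: the energies.* Write the volume element of $g_\varepsilon$ as $d\nu_\varepsilon(y)\,ds$. With $v=v_{\varepsilon,\omega}$, let
$$E_\varepsilon(\omega)=\int_M\Big(\frac12|\nabla_yv|_{g_\varepsilon}^2+\frac{\omega^2}2a_\varepsilon(\partial_tv)^2+\frac{v^2}2-\frac{v^6}6\Big)\,d\nu_\varepsilon\,dt.$$
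Since $v$ is a critical point and $\partial_tv_*\not\equiv0$,
$$E_\varepsilon'(\omega)=\omega\int_Ma_\varepsilon(\partial_tv)^2\,d\nu_\varepsilon\,dt\ge c.$$
Moreover $\mathcal E(u_m)=\varepsilon^{-1}E_\varepsilon(m\varepsilon)+O(\varepsilon^\infty)$. Property 4 follows. ∎

## 5. Multiplicity for the Dirichlet problem

We treat the boundary condition as a perturbation of a manifold of critical points, following the general scheme in [1].

Fix an admissible $m$ and let
$$\mathcal Z=\{u_m\circ g:\ g\in SO(4)\}.$$
This is a compact smooth submanifold of $\mathcal H$. By Proposition 4.1, its tangent space at $z$ is $N_z=\ker(1-K_z)$, and properties 2 and 3 hold at every $z\in\mathcal Z$.

Let $P$ be the orthogonal projection of $\mathcal H$ onto $H_0^1(\Omega_\varepsilon)$, and set
$$Q=1-P,\qquad \eta(z)=\|Qz\|.$$
The next lemma shows that $\eta(z)$ controls the whole effect of the boundary. This is why no regularity of $\Omega$ is needed.

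**Lemma 5.1.** *For $z\in\mathcal Z$, we have $\|K_zQ\|=\|QK_z\|\le C\eta(z)^{1/2}$.*

*Proof.* The operator $PG$ is the Dirichlet resolvent of $\Omega_\varepsilon$. By the weak maximum principle, $QG=G-PG$ preserves positivity. Hence, if $|f|\le\tilde f$,
$$\|QGf\|^2=\int f\,QGf\le\int\tilde f\,QG\tilde f=\|QG\tilde f\|^2.$$
Let $\|\phi\|=1$ and $a>0$. We have $z^4|\phi|\le az^5+a^{-1}z^3\phi^2$. Since $G(z^5)=z$ and $z\le C$,
$$\|QG(z^4\phi)\|\le a\eta(z)+Ca^{-1}\|\phi\|_4^2\le a\eta(z)+Ca^{-1}.$$
We optimize in $a$. The two norms in the statement agree because $Q$ and $K_z$ are self-adjoint. ∎

Define on $\mathcal H$
$$\mathcal E_\Omega(u)=\frac12\|u\|^2-\frac16\int(Pu)_+^6.$$
A critical point satisfies $u=PG((Pu)_+^5)$. It therefore belongs to $H_0^1(\Omega_\varepsilon)$ and solves $-\Delta u+u=u_+^5$ in $\Omega_\varepsilon$.

**Proposition 5.2.** *If $\varepsilon$ is small and $\min_{\mathcal Z}\eta\le\varepsilon^5$, then $\mathcal E_\Omega$ has a nonzero critical point $u$ with $\mathcal E_\Omega(u)=\mathcal E(u_m)+O(\varepsilon^{10})$.*

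*Proof.* We work on the open subset $\{\eta<3\varepsilon^5\}$ of $\mathcal Z$, and write $h=Qz$ and $\eta=\eta(z)$. Since $z\le C$, the Sobolev inequality shows that the Hessian of $\mathcal E$ is uniformly Lipschitz on the unit ball about $z$. By Lemma 5.1,
$$\nabla\mathcal E_\Omega(Pz)=PG\big(z^5-(z-h)_+^5\big)=PK_zh+O(\eta^2)=O(\eta^{3/2}), \tag{5.1}$$
and, for $\|\phi\|\le\varepsilon^5$,
$$\|\mathcal E_\Omega''(Pz+\phi)-(1-K_z)\|\le C(\eta^{1/2}+\|\phi\|)\le C\varepsilon^{5/2}. \tag{5.2}$$

Let $\Pi_z$ be the orthogonal projection onto $N_z^\perp$. On this subspace, $1-K_z$ has an inverse of norm $O(\varepsilon^{-2})$. By (5.1) and (5.2), the map
$$\phi\mapsto\phi-(1-K_z)^{-1}\Pi_z\nabla\mathcal E_\Omega(Pz+\phi)$$
is a contraction of the ball of radius $\varepsilon^5$ in $N_z^\perp$. Its fixed point $\phi(z)$ is of class $C^1$ in $z$, by the implicit function theorem. It satisfies
$$\|\phi(z)\|\le C\varepsilon^{-2}\eta^{3/2},\qquad \nabla\mathcal E_\Omega(Pz+\phi(z))\in N_z.$$

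Set $\Psi(z)=\mathcal E_\Omega(Pz+\phi(z))$. Since $z$ is a critical point of $\mathcal E$, Lemma 5.1 gives
$$\mathcal E_\Omega(Pz)=\mathcal E(z-h)=\mathcal E(u_m)+\tfrac12\eta^2+O(\eta^{5/2}).$$
By (5.1), adding $\phi(z)$ changes this value by $O(\varepsilon^{-4}\eta^3)$. Hence
$$\Psi(z)=\mathcal E(u_m)+\tfrac12\eta(z)^2\,(1+O(\varepsilon)). \tag{5.3}$$
It follows that the minimum of $\Psi$ on the compact set $\{\eta\le2\varepsilon^5\}$ is attained at a point $z$ with $\eta(z)<2\varepsilon^5$. This point is critical for $\Psi$.

Let $u=Pz+\phi(z)$ and $\xi=\nabla\mathcal E_\Omega(u)\in N_z$. It remains to prove that $\xi=0$. Write $\xi=\mathcal Xz$ as in Proposition 4.1, and let $z_\tau$ be the composition of $z$ with the flow of $\mathcal X$. Differentiating $\langle\phi(z_\tau),\mathcal Xz_\tau\rangle=0$ at $\tau=0$ gives
$$\langle d\phi(z)[\xi],\xi\rangle=-\langle\phi(z),\mathcal X\xi\rangle.$$
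Since $\xi=K_z\xi$, we have $\|\xi\|_{H^2}\le C\|\xi\|$, and so $\|\mathcal X\xi\|\le C\|\xi\|^2$. The same identity and Lemma 5.1 give $\|Q\xi\|^2\le C\eta\|\xi\|^2$. Therefore
$$0=d\Psi(z)[\xi]=\langle\xi,P\xi\rangle-\langle\phi(z),\mathcal X\xi\rangle\ge(1-C\varepsilon^5)\|\xi\|^2,$$
and $\xi=0$.

Finally, $u\neq0$ because $\|u-z\|=O(\varepsilon^5)$ and $\|z\|\ge c$. Its energy is given by (5.3). ∎

*Proof of Theorem 1.1.* After a rotation, the hypothesis says that $\Omega_\varepsilon$ contains $\{\rho<R\}$, with $R=12\log(1/\varepsilon)$. Cutting off $u_m$ between $\rho=R-2$ and $\rho=R-1$ produces an element of $H_0^1(\Omega_\varepsilon)$. By property 1 of Proposition 4.1,
$$\eta(u_m)^2\le C\varepsilon^{11}\log(1/\varepsilon)\le\varepsilon^{10}$$
for small $\varepsilon$.

Proposition 5.2 thus gives a nonzero critical point of $\mathcal E_\Omega$ for each integer $m\in[\omega_1/\varepsilon,\omega_2/\varepsilon]$. Testing with its negative part shows that it is nonnegative. It is smooth in $\Omega_\varepsilon$ by the Brezis–Kato regularity theorem, and positive by the strong maximum principle.

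By property 4 of Proposition 4.1, these solutions have pairwise different energies. The energy of a solution equals $\frac13\int u^6$, so their $L^6$ norms are different. There are at least $c/\varepsilon=c|\lambda|^{1/2}$ admissible integers $m$, and no constant depends on $\Omega$. Scaling back completes the proof. ∎

## 6. Remarks and open questions

Stereographic projection turns $(\mathcal P_\lambda)$ into
$$-\Delta u+q(x)u=u^5,\qquad q(x)=-\frac{4\lambda+3}{(1+|x|^2)^2},$$
on a domain $D\subset\mathbb R^3$. Corollary 1.2 applies to every bounded $D$ containing a unit circle centred at the origin, including star-shaped ones.

On the other hand,
$$q+\tfrac12x\cdot\nabla q=q\,\frac{1-|x|^2}{1+|x|^2}.$$
So for $\lambda<-3/4$, Pohozaev's identity excludes solutions when $D$ is smooth, star-shaped about the origin and contained in the unit ball. Some hypothesis on the domain is therefore necessary.

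We do not characterize all domains for which the number of solutions tends to infinity. A natural next case is that of domains which contain a stationary network of geodesic arcs but no great circle. We also do not know whether the order $|\lambda|^{1/2}$ in Theorem 1.1 can be improved.
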